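# Groupoid models of C\*-correspondences: atlases, Cartan subalgebras and eigensections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kettner proved that, for a proper C\*-correspondence between commutative C\*-algebras whose underlying module is a vector bundle, twisted topological correspondences, normalizing atlases and Cartan subalgebras of the compact operators are equivalent data. We remove the properness and vector-bundle hypotheses and extend the theorem from spaces to twisted étale groupoids. For spaces we also give an existence criterion that involves no auxiliary structure. In the separable setting, a correspondence is stably that of a topological correspondence if and only if it is generated by eigensections of the left action. In dimension at most one no stabilization is needed, and this bound is sharp.

## 1. Previous results and what is new

Let $E$ be a nondegenerate C\*-correspondence from $C_0(Y)$ to $C_0(X)$, with left action $\varphi$. When does $E$ come from a topological correspondence $Y\leftarrow Z\to X$ in Katsura's sense [Ka], possibly twisted by a line bundle? The best results I know of are these.

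* Kaliszewski, Patani and Quigg showed that a separable $E$ always does when $X=Y$ is countable and discrete [KPQ1]. For general $X=Y$ they posed the question, and showed that an untwisted model amounts to a continuous choice of orthonormal bases diagonalizing $\varphi$ [KPQ2].
* Kettner [Ke], extending [FNS] and [LR], assumes that $\varphi$ takes values in $\mathcal K(E)$ and that $E$ is the section module of a locally trivial bundle of finite rank. He obtains bijections between isomorphism classes of twisted topological correspondences inducing $E$, of normalizing atlases diagonalizing $\varphi$, and of Cartan subalgebras of $\mathcal K(E)$ containing the image of $\varphi$. He leaves open the extension to groupoid correspondences.
* For groupoids, Antunes, Ko and Meyer [AKM] construct C\*-correspondences from groupoid correspondences. Converses are known for algebras [Ku, Re, Ra, BE, BCLM], for Cartan-preserving Morita equivalences [CRST], and for Cartan-preserving homomorphisms [Li, Ta].

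Theorem A below solves Kettner's problem. The equivalence between models and atlases holds for all twisted étale groupoids, including non-Hausdorff and non-effective ones. The equivalence with Cartan subalgebras holds whenever the right-hand algebra is given by a Cartan pair. No properness, finiteness or countability is assumed.

Theorem B is Kettner's theorem for all nondegenerate correspondences between commutative algebras, with a weaker condition on the subalgebra.

The criteria in [KPQ2] and [Ke] require one to supply bases, an atlas or a Cartan subalgebra. Theorem C decides when these exist: stably in every dimension, and exactly in dimension at most one.

I borrow four ideas. Building $Z$ inside the fibres of $E$ comes from [KPQ2]. Remembering a semigroup of normalizers comes from [BE, BCLM]. The absorption argument in Section 6 is that of Mingo and Phillips [MP]. Patching in dimension one along paths of unitaries was used by Davidson and Roydor [DR] to compare two given compact graphs.

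## 2. Definitions and statements

Inner products are linear in the second variable, and *total* means having dense linear span. We write $\theta_{\xi,\eta}\zeta=\xi\langle\eta,\zeta\rangle$, $\theta_\xi=\theta_{\xi,\xi}$ and $|\xi|=\langle\xi,\xi\rangle^{1/2}$. A *Cartan subalgebra* is a maximal abelian subalgebra that contains an approximate unit, has a total set of normalizers, and is the range of a faithful conditional expectation.

**Groupoid algebras.** Let $G$ be an étale groupoid with locally compact Hausdorff unit space $X$. Let $\mathcal A$ be a twist, that is, a Fell line bundle over $G$. Consider the convolution algebra spanned by the spaces $C_c(U,\mathcal A)$, for open bisections $U$. Let $A$ be its completion in any C\*-norm dominating the reduced norm.

We use these standard facts. The evaluations $c\mapsto c(g)$ extend contractively to $A$, and evaluation at a unit is a state. Each $C_0(U,\mathcal A)$ embeds isometrically in $A$, and $C_0(X)$ contains an approximate unit of $A$. The *monomials*
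$$S_G=\bigcup_U C_0(U,\mathcal A)$$
form a \*-semigroup. Put $\operatorname{supp}c=\{g:c(g)\neq0\}$. A monomial $n$ has open support and lies in $C_0(\operatorname{supp}n,\mathcal A)$, so it is determined by its values.

Let $H,Y,\mathcal B,B,S_H$ be a second set of such data. Throughout, $E$ is a Hilbert $A$-module with a nondegenerate \*-homomorphism $\varphi:B\to\mathcal L(E)$.

**Twisted correspondences.** A *groupoid correspondence* [AKM] is a space $Z$ with commuting continuous actions of $H$ on the left and $G$ on the right, with anchors $r:Z\to Y$ and $s:Z\to X$. One requires that $s$ is a local homeomorphism and that $G$ acts freely and properly. By [AKM, §2], the last condition means that $(z,g)\mapsto(z,zg)$ is a homeomorphism onto its image and $Z/G$ is Hausdorff. The quotient map $p:Z\to Z/G$ is then a local homeomorphism.

A *twist* on $Z$ is a Hermitian line bundle $L$ with continuous, commuting, associative and unital actions given by unitaries $\mathcal B_h\otimes L_z\to L_{hz}$ and $L_z\otimes\mathcal A_g\to L_{zg}$. For $G=X$ and $H=Y$, the pairs $(Z,L)$ are Kettner's twisted topological correspondences.

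A *slice* is an open set $V\subseteq Z$ on which $s$ and $p$ are injective. Slices form a base, and the product of a slice with an open bisection on either side is a slice. For slices $V,V'$, the set $\langle V,V'\rangle=\{g:Vg\cap V'\ne\emptyset\}$ is an open bisection, and $\langle V,V\rangle=s(V)$.

Let $\mathcal C(Z,L)$ be the span of the spaces $C_c(V,L)$, for slices $V$, with sections extended by zero. For $u\in L_z$ and $v\in L_{zg}$, define $[u,v]\in\mathcal A_g$ by $a^*[u,v]=(ua,v)$ for all $a\in\mathcal A_g$. Put
$$\langle\alpha,\beta\rangle(g)=\sum_{s(z)=r(g)}[\alpha(z),\beta(zg)],$$
$$(\alpha c)(z)=\sum_{z'g=z}\alpha(z')c(g),\qquad (b\alpha)(z)=\sum_{hz'=z}b(h)\alpha(z').$$

A **model** of $E$ is a triple $(Z,L,\iota)$, where $\iota:\mathcal C(Z,L)\to E$ is linear, has dense range and preserves these three operations. Thus a model identifies $E$ with the C\*-correspondence of $(Z,L)$. An isomorphism of models is an equivariant homeomorphism, covered by an equivariant unitary bundle isomorphism, that intertwines the maps $\iota$. A *right model* is defined in the same way, ignoring the left actions.

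**Atlases.** Call $\xi,\eta\in E$ *compatible* if
$$|\xi|,|\eta|\in C_0(X),\qquad\langle\xi,\eta\rangle\in S_G,\qquad\theta_\xi\theta_\eta=\theta_\eta\theta_\xi .$$
An **atlas** is a set $\mathcal N\subseteq E$ such that all $\xi,\eta\in\mathcal N$ are compatible and $\mathcal NA$ is total. It is *invariant* if $\varphi(b)\xi$ and $\eta$ are compatible for all $b\in S_H$ and $\xi,\eta\in\mathcal N$. Two atlases are *equivalent* if their union is an atlas.

For $G=X$, compatible means parallel or orthogonal in each fibre (Lemma 1). So the local frames of a normalizing atlas in Kettner's sense form an atlas in ours.

**Adapted subalgebras.** For a C\*-subalgebra $D\subseteq\mathcal K(E)$ put
$$N(D)=\{\xi\in E:\ \langle\xi,D\xi\rangle\subseteq C_0(X),\ \ \theta_{\xi f,\xi}\in D\text{ for all }f\in C_0(X)\}.$$
Call $D$ **adapted** if it is abelian and $N(D)$ is total.

**Theorem A.**

1. *For arbitrary $(G,\mathcal A)$, $(H,\mathcal B)$ and $E$, isomorphism classes of models of $E$ are in canonical bijection with equivalence classes of invariant atlases.*
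2. *Suppose that $G$ is Hausdorff and effective and that $A$ is the reduced algebra. Then every adapted subalgebra of $\mathcal K(E)$ is Cartan. The assignment $(Z,L,\iota)\mapsto C_0(Z/G)$, acting by multiplication, is a bijection from isomorphism classes of models onto the adapted subalgebras $D$ with $\varphi(b)D\varphi(b)^*\subseteq D$ for all $b\in S_H$.*

By [Re, Ra], part 2 covers every Cartan pair $(A,C_0(X))$. The bijections are equivariant for the group of unitaries on $E$ commuting with $\varphi$. Passing to orbits forgets $\iota$. So isomorphism classes of twisted correspondences inducing $E$ correspond to conjugacy classes of atlases or subalgebras, as in Kettner's formulation.

**Theorem B.** *Let $G=X$ and $H=Y$ be spaces. For a C\*-subalgebra $D\subseteq\mathcal K(E)$ the following are equivalent:*

1. *$D$ is adapted;*
2. *$D$ is Cartan;*
3. *$D$ is maximal abelian, contains an approximate unit, and is the range of a conditional expectation.*

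*Isomorphism classes of models of $E$ correspond bijectively to those such $D$ that commute with $\varphi(C_0(Y))$.*

If $\varphi$ takes values in $\mathcal K(E)$, the last condition says $\varphi(C_0(Y))\subseteq D$. This recovers Kettner's theorem.

For spaces, $E$ is a continuous field of Hilbert spaces $E_x$, each carrying a representation of $C_0(Y)$. Call $\xi\in E$ an **eigensection** if every nonzero value $\xi_x$ is a joint eigenvector. Let $E^\infty=\bigoplus_{\mathbb N}E$.

**Theorem C.** *Let $G=X$ and $H=Y$ be spaces, with $X$ second countable and $E$ countably generated. The following are equivalent:*

* *(a) the eigensections are total in $E$;*
* *(b) $E$ is an orthogonal direct summand of a correspondence that has a model;*
* *(c) $E^\infty$ has a model with trivial twist.*

*If $\dim X\le1$, they are also equivalent to:*

* *(d) $E$ has a model with trivial twist.*

*If $X$ contains a closed two-dimensional disc, some rank-two correspondence over $C_0(X)$ satisfies (a) but has no model, twisted or not.*

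In particular, in dimension at most one, a correspondence that has models locally on $X$ has a global model. The fibre dimensions may be infinite and may jump.

## 3. Proof of Theorem A(1)

### Fibres

For $x\in X$, let $E_x$ be the Hilbert space obtained from $E$ with the form $(\xi_x,\eta_x)=\langle\xi,\eta\rangle(x)$, where $\xi_x$ denotes the image of $\xi$. The algebra $\mathcal L(E)$ is represented on $E_x$ by $T_x\xi_x=(T\xi)_x$. We often drop the subscript on $T$.

Given $a\in\mathcal A_g$, choose an open bisection $U\ni g$ and $n\in C_0(U,\mathcal A)$ with $n(g)=a$. Put
$$\xi_{r(g)}\,a=(\xi n)_{s(g)}.$$
If $n,m$ are monomials on bisections containing $g$, then $(n^*cm)(s(g))=n(g)^*c(r(g))m(g)$ for all $c\in A$. Hence the definition is independent of the choices, and gives a bilinear map $E_{r(g)}\times\mathcal A_g\to E_{s(g)}$ with $\|va\|=\|v\||a|$.

This action is associative, is scalar multiplication over units, and commutes with $\mathcal L(E)$. Also $(\xi n)_x=0$ if $x\notin s(\operatorname{supp}n)$. Evaluating $n^*\langle\xi,\eta\rangle$ at $s(g)$ gives
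$$(\xi_{r(g)}a,\ \eta_{s(g)})=a^*\,\langle\xi,\eta\rangle(g).\tag{1}$$

**Lemma 1.** *Suppose $|\xi|,|\eta|\in C_0(X)$ and $n=\langle\xi,\eta\rangle\in S_G$. Then $\xi,\eta$ are compatible if and only if $\xi_{r(g)}a$ and $\eta_{s(g)}$ are parallel or orthogonal for all $g\in G$ and $a\in\mathcal A_g$. Consequently, if $\mathcal N$ is an atlas, so is $\mathcal N\cup\mathcal NS_G$.*

*Proof.* By (1) and the equality case of Cauchy–Schwarz, the geometric condition says that $|n(g)|=|\xi|(r(g))\,|\eta|(s(g))$ on $\operatorname{supp}n$. Equivalently, $nn^*n=|\xi|^2n|\eta|^2$.

Let $T=\theta_\xi\theta_\eta-\theta_\eta\theta_\xi=-T^*$. Since $nn^*,n^*n\in C_0(X)$, we have
$$\langle\xi,T\xi\rangle=\langle\eta,T\eta\rangle=0,\qquad\langle\xi,T\eta\rangle=|\xi|^2n|\eta|^2-nn^*n.$$
So $T=0$ implies the geometric condition. Conversely, the range of $T$ lies in $\xi A+\eta A$. The condition therefore gives $T^*TT=0$, and hence $T=0$.

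The geometric condition is preserved by right multiplication by monomials, because unit vectors of $\mathcal A$ act by unitaries between the fibres. ∎

### Right models

Let $(Z,L,\iota)$ be a right model. For each slice $V$, the map $\iota$ extends isometrically to $C_0(V,L)$. Put
$$\mathcal N_Z=\bigcup_V\iota(C_0(V,L)).$$
Then $\mathcal N_ZS_G\subseteq\mathcal N_Z$, and inner products of sections on $V$ and $V'$ lie in $C_0(\langle V,V'\rangle,\mathcal A)$. The map $\iota(\alpha)_x\mapsto\alpha|_{s^{-1}(x)}$ gives an identification
$$E_x=\bigoplus_{s(z)=x}L_z\tag{2}$$
that respects the actions of $\mathcal A$. By Lemma 1, $\mathcal N_Z$ is an atlas.

**Proposition 2.** *For each atlas $\mathcal N$ there is a right model with $\mathcal N\subseteq\mathcal N_Z$, unique up to isomorphism.*

*Proof.* By Lemma 1 we may assume $\mathcal NS_G\subseteq\mathcal N$. Then $\mathcal N$ is total.

*The space and the bundle.* For $\xi\in\mathcal N$, let $U_\xi$ be the open set $\{x:|\xi|(x)>0\}$. Put $\sigma_\xi(x)=(x,\mathbb C\xi_x)$ for $x\in U_\xi$, and $V_\xi=\sigma_\xi(U_\xi)$. Define
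$$Z=\bigcup_{\xi\in\mathcal N}V_\xi,\qquad s(x,\ell)=x,\qquad L_{(x,\ell)}=\ell .$$
The action of $\mathcal A$ on the fibres restricts to $L$ and induces an action of $G$ on $Z$. Indeed, for $n\in S_G$, $g\in\operatorname{supp}n$ and $r(g)\in U_\xi$,
$$\xi_{r(g)}n(g)=(\xi n)_{s(g)},\qquad\sigma_\xi(r(g))\,g=\sigma_{\xi n}(s(g)).\tag{3}$$
For $r(g)\in U_\xi$ and $s(g)\in U_\eta$, equation (1) and Lemma 1 give
$$\sigma_\xi(r(g))\,g=\sigma_\eta(s(g))\iff g\in\operatorname{supp}\langle\xi,\eta\rangle.\tag{4}$$

In particular, $\sigma_\xi$ and $\sigma_\eta$ agree exactly on the open set $X\cap\operatorname{supp}\langle\xi,\eta\rangle$. There $\eta_x=\xi_x\,\langle\xi,\eta\rangle(x)/|\xi|(x)^2$, with a continuous scalar factor. So the charts $\sigma_\xi$ define a topology on $Z$ in which $s$ is a local homeomorphism. They also make $L$ a Hermitian line bundle, trivialized over $V_\xi$ by $\xi$. By (3), the actions are continuous.

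*Freeness and properness.* Taking $\eta=\xi$ in (4) shows that the action is free and that $p$ is injective on $V_\xi$. If $z\in V_\xi$ and $zg\in V_\eta$, then $g$ is the element of the open bisection $\operatorname{supp}\langle\xi,\eta\rangle$ with source $s(zg)$. Thus $g$ depends continuously on $(z,zg)$.

Since $\theta_\xi\eta=\xi\langle\xi,\eta\rangle$, equations (1) and (4) show that $\theta_\xi$ acts on $L_z$ as the scalar
$$\omega_\xi(z)=\begin{cases}|\xi|(x)^2,&z\in\sigma_\xi(x)G,\\0,&z\notin V_\xi G.\end{cases}\tag{5}$$
This $G$-invariant function is continuous, because
$$\omega_\xi(\sigma_\eta(x))=\big(\langle\xi,\eta\rangle^*\langle\xi,\eta\rangle\big)(x)\big/|\eta|(x)^2 .$$
By (5), the functions $\omega_{\xi f}$, for $\xi\in\mathcal N$ and $f\in C_0(X)$, separate orbits. Hence $Z/G$ is Hausdorff.

*The map $\iota$.* For $\xi\in\mathcal N$ and $f\in C_c(U_\xi)$, define $\alpha_{\xi,f}\in C_c(V_\xi,L)$ by $\sigma_\xi(x)\mapsto\xi_xf(x)$. By partitions of unity on slices, these sections span $\mathcal C(Z,L)$. By (1), the monomials $\langle\alpha_{\xi,f},\alpha_{\eta,f'}\rangle$ and $\langle\xi f,\eta f'\rangle$ have the same values, so they are equal.

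Thus $\alpha_{\xi,f}\mapsto\xi f$ extends to a well-defined linear map $\iota$ preserving inner products. Each $\xi$ is a limit of such vectors $\xi f$. Hence $\iota$ has dense range and $\mathcal N\subseteq\mathcal N_Z$. A map with dense range that preserves inner products also preserves the right action.

*Uniqueness.* Let $(Z',L',\iota')$ be a right model with $\mathcal N\subseteq\mathcal N_{Z'}$. Each $\xi\in\mathcal N$ is given by a nowhere vanishing section on a slice $V'_\xi$ over $U_\xi$. These slices cover $Z'$, by (2) and totality of $\mathcal N$. Under (2), the map $z\mapsto(s(z),L'_z)$ is therefore an equivariant bijection $Z'\to Z$. It matches the charts and their trivializing sections, and hence the sections $\alpha_{\xi,f}$. So it is an isomorphism of right models. ∎

If $\mathcal N\subseteq\mathcal N'$ are atlases, uniqueness shows that they have the same right model. Hence $\mathcal N_Z$ is the unique maximal atlas containing $\mathcal N$, and it consists of all vectors compatible with every member of $\mathcal N$.

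It follows that equivalence classes of atlases correspond bijectively to isomorphism classes of right models. It also follows that $\mathcal N$ is invariant exactly when $\varphi(S_H)\mathcal N\subseteq\mathcal N_Z$. From now on we use $U_\xi,V_\xi,\sigma_\xi,\omega_\xi$ for all $\xi\in\mathcal N_Z$.

### The left action

The next proposition completes the proof of Theorem A(1).

**Proposition 3.** *Let $\mathcal N\subseteq\mathcal N_Z$ be an atlas. The right model extends to a model if and only if $\varphi(S_H)\mathcal N\subseteq\mathcal N_Z$. The extension is unique.*

*Proof.* The condition is necessary because a bisection times a slice is a slice. Assume that it holds. We may again assume $\mathcal NS_G\subseteq\mathcal N$. Then each $\varphi(b)$, for $b\in S_H$, maps each line $L_z$ of (2) into one of these lines.

Let $0\le f\in C_0(Y)$. If $\varphi(f)L_z\perp L_z$, positivity forces $\varphi(f)L_z=0$. So in every case $L_z$ is invariant under $\varphi(f)$. By nondegeneracy, $C_0(Y)$ acts on $L_z$ by evaluation at a point $r(z)\in Y$. The map $r$ is continuous, since
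$$f(r(\sigma_\xi(x)))=|\varphi(f^{1/2})\xi|(x)^2/|\xi|(x)^2\qquad(\xi\in\mathcal N,\ f\geq 0).$$

Let $v\in L_z$ and $s(h)=r(z)$. For an open bisection $W\ni h$ and $b\in C_0(W,\mathcal B)$, define
$$b(h)\,v=\varphi(b)v.\tag{6}$$
We have $\|\varphi(b)v\|^2=(b^*b)(r(z))\|v\|^2=|b(h)|^2\|v\|^2$.

To see that (6) is well defined, let $b'\in C_0(W',\mathcal B)$ with $h\in W'$ and $b'(h)=b(h)$. Choose $f\in C_c(s(W\cap W'))$ with $f(r(z))=1$. Then $(b-b')f$ lies in $C_0(W\cap W',\mathcal B)$ and vanishes at $h$. The norm formula gives $\varphi(b-b')v=\varphi((b-b')f)v=0$.

Thus (6) is a unitary from $\mathcal B_h\otimes L_z$ onto a line of (2), which we call $L_{hz}$. From $(fb)(h)=f(r(h))b(h)$ we get $r(hz)=r(h)$. The action is unital, and it is associative because $\varphi$ is multiplicative. It commutes with the right action because $\mathcal L(E)$ does. It is continuous because, for composable $h\in\operatorname{supp}b$ and $z\in V_\xi$ with $\xi\in\mathcal N$,
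$$b(h)\,\xi_{s(z)}=(\varphi(b)\xi)_{s(z)},\qquad hz=\sigma_{\varphi(b)\xi}(s(z)).$$

For $b\in C_c(W,\mathcal B)$, the vectors $\iota(b\alpha_{\xi,f})$ and $\varphi(b)\xi f$ lie in $\mathcal N_Z$ and have the same image in every $E_x$. They therefore come from the same section and are equal. So we have a model. Finally, (6) holds in any model, which gives uniqueness. ∎

## 4. Proof of Theorem A(2)

Now elements of $A$ are continuous sections, and restriction to $X$ is a faithful conditional expectation. Moreover, the normalizers of $C_0(X)$ in $A$ are exactly the monomials [Re, Ra, ABC+].

For a right model, let $D_Z=\overline{\operatorname{span}}\{\theta_\xi:\xi\in\mathcal N_Z\}$.

**Step 1: $D_Z=C_0(Z/G)$.** By faithfulness of the expectation, $\mathcal L(E)$ acts faithfully on $\bigoplus_xE_x=\bigoplus_zL_z$. There $\theta_\xi$ is multiplication by $\omega_\xi\in C_0(Z/G)$.

If $\mathcal N\subseteq\mathcal N_Z$ is total, the slices $V_\xi$ with $\xi\in\mathcal N$ cover $Z$. By (5) and partitions of unity,
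$$D_Z=C_0(Z/G)=\overline{\operatorname{span}}\{\theta_{\xi f}:\xi\in\mathcal N,\ f\in C_0(X)\}.\tag{7}$$

**Step 2: $D_Z$ is Cartan.** It acts nondegenerately on $E$, so it contains an approximate unit of $\mathcal K(E)$. For $\xi,\eta,\zeta\in\mathcal N_Z$ we have $\theta_{\xi,\eta}\theta_\zeta\theta_{\eta,\xi}=\theta_{\xi\langle\eta,\zeta\rangle}$. So the operators $\theta_{\xi,\eta}$ form a total set of normalizers.

For $T\in\mathcal K(E)$ put $P(T)(z)=(v,Tv)$, where $v\in L_z$ is a unit vector. This function is $G$-invariant. It is continuous, since its value at $\sigma_\xi(x)$ is $\langle\xi,T\xi\rangle(x)/|\xi|(x)^2$. Cauchy–Schwarz gives $|P(\theta_{\xi,\eta})|^2\le\omega_\xi\omega_\eta$, so $P$ takes values in $C_0(Z/G)$. As compression to the diagonal in a faithful representation, $P$ is a faithful conditional expectation.

Suppose that $T\in\mathcal K(E)$ commutes with $D_Z$. Then its matrix entries between lines in different $G$-orbits vanish. Let $\xi\in\mathcal N_Z$ and $g\in\operatorname{supp}\langle\xi,T\xi\rangle$. By (1), $\sigma_\xi(r(g))$ and $\sigma_\xi(s(g))$ lie in one orbit, so $r(g)=s(g)$. The support is open and $G$ is effective, so the support lies in $X$.

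By (1) again, the entry of $T$ between $L_z$ and $L_{zg}$ vanishes for every non-unit isotropy element $g$. Hence $T=P(T)\in D_Z$, and $D_Z$ is maximal abelian.

**Step 3: the adapted subalgebras are exactly the $D_Z$.** For $\xi,\eta\in\mathcal N_Z$ and $f\ge0$, we have $\langle\xi,\theta_\eta\xi\rangle=\langle\xi,\eta\rangle\langle\xi,\eta\rangle^*\in C_0(X)$ and $\theta_{\xi f,\xi}=\theta_{\xi f^{1/2}}$. So $\mathcal N_Z\subseteq N(D_Z)$, and $D_Z$ is adapted.

Conversely, let $D$ be adapted and let $\xi,\eta\in N(D)$. An approximate unit of $C_0(X)$ shows that $\theta_\xi\in D$. Hence $\theta_\xi$ and $\theta_\eta$ commute, and $|\xi|^4=\langle\xi,\theta_\xi\xi\rangle\in C_0(X)$. Moreover,
$$\langle\xi,\eta\rangle f\langle\eta,\xi\rangle=\langle\xi,\theta_{\eta f,\eta}\xi\rangle\in C_0(X)\qquad(f\in C_0(X)),$$
and the same holds with $\xi$ and $\eta$ exchanged. So $\langle\xi,\eta\rangle$ is a normalizer, and hence a monomial.

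Thus $N(D)$ is an atlas. For its right model, (7) gives $D_Z\subseteq D$. Equality follows because $D_Z$ is maximal abelian. Also $N(D_Z)=\mathcal N_Z$ for every right model, because $\mathcal N_Z$ is a maximal atlas. So $D_Z$ determines the right model.

**Step 4: the left action.** Let $b\in S_H$. In a model, $\varphi(b)\theta_\xi\varphi(b)^*=\theta_{\varphi(b)\xi}\in D_Z$ for all $\xi\in\mathcal N_Z$.

Conversely, suppose that $D=D_Z$ is normalized by $\varphi(S_H)$. For $\xi\in N(D)$ and $d\in D$,
$$\langle\varphi(b)\xi,d\varphi(b)\xi\rangle=\langle\xi,\varphi(b)^*d\varphi(b)\xi\rangle\in C_0(X),$$
$$\theta_{\varphi(b)\xi f,\varphi(b)\xi}=\varphi(b)\theta_{\xi f,\xi}\varphi(b)^*\in D.$$
So $\varphi(b)\xi\in N(D)=\mathcal N_Z$, and Proposition 3 applies. ∎

**Remark (effectiveness is needed).** Let $G$ be Hausdorff and not effective, let $A=C_r^*(G)$, and let $H$ be a point. By [ABC+, Proposition 5.1], some normalizer $n$ of $C_0(X)$ is not supported on a bisection.

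In $E=\overline{nA}$, both $\{n\}$ and $\{nn^*\}$ are atlases. They are inequivalent, since $nn^*n$ has the same support as $n$. Step 1 does not use effectiveness, and shows that both yield the subalgebra $\overline{nC_0(X)n^*}=\overline{nn^*C_0(X)nn^*}$. So the map in Theorem A(2) is not injective for this $E$.

## 5. Proof of Theorem B

Theorem A gives 1⇒2, and 2⇒3 is trivial. Assume 3, with conditional expectation $P$. We use standard facts about continuous fields. For $T\in\mathcal K(E)$, each $T_x$ is compact, and $x\mapsto\|T_x\|$ is continuous with supremum $\|T\|$. A $C_0(X)$-submodule of $E$ that is dense in every fibre is dense.

Multiplication by $C_0(X)$ is central in $\mathcal L(E)$, so it preserves $D$ by maximality. Fix $x\in X$. The image $D_x$ is a nondegenerate abelian C\*-algebra of compact operators. Its minimal projections therefore have finite rank and sum to $1$. Let $q$ be one of them, of rank $k$.

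Choose $d\in D_+$ with $d_x=q$. Choose $\xi_1,\dots,\xi_k\in E$ that are orthonormal near $x$ and span $qE_x$ at $x$. The norm of $(d-\sum\theta_{\xi_i})_y$ tends to $0$ as $y\to x$. So functional calculus gives $e\in D$ such that $e_x=q$ and $e_y$ is a projection of rank $k$ near $x$.

Gram–Schmidt applied to the $e\xi_i$ gives $\eta_1,\dots,\eta_k\in E$ forming an orthonormal basis of $e_yE_y$ for all $y$ in an open neighbourhood $U$ of $x$. These identify
$$M=\overline{C_0(U)\,e\mathcal K(E)e}\cong C_0(U,M_k).$$

The centre $C_0(U)e$ of $M$ lies in $D$, and $P$ is a $D$-bimodule map. So $P$ restricts to a $C_0(U)$-linear idempotent on $M$. This is a continuous family of idempotents $P_y:M_k\to M_k$ fixing $1$. Since $qD_xq=\mathbb Cq$, the idempotent $P_x$ has rank one. The rank of an idempotent is locally constant, so after shrinking $U$ every $P_y$ has range $\mathbb C1$.

Thus every element of $D$ acts as a scalar on $e_yE_y$ for $y\in U$. It also commutes with $e$, so it commutes with $M$. Maximality gives $M\subseteq D$. Hence $k=1$, and $\eta_1f\in N(D)$ for all $f\in C_0(U)$.

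As $x$ and $q$ were arbitrary, the submodule spanned by $N(D)$ is dense in every fibre. So $D$ is adapted.

Finally, if $\varphi(C_0(Y))$ commutes with $D$, then $\varphi(C_0(Y))D\subseteq D$ by maximality, and Theorem A(2) applies. Conversely, in a model both algebras act by multiplication operators, so they commute. ∎

## 6. Theorem C: the stable statement

From now on $G=X$ and $H=Y$, and $E$ is separable. We write $\xi(x)$ for $\xi_x$. An eigensection $\xi$ has a continuous eigenvalue map $\rho_\xi$ from $U_\xi=\{x:\xi(x)\ne0\}$ to $Y$, determined by
$$f\circ\rho_\xi=\langle\xi,\varphi(f)\xi\rangle/|\xi|^2.$$

The implications (c)⇒(b) and (d)⇒(b) are trivial. For (b)⇒(a), note that $\mathcal N_Z$ is a total set of eigensections, and that the projection onto a summand sends eigensections to eigensections.

**Lemma 4** (after [MP]). *Let $E',F'$ be correspondences. Suppose that countably many adjointable bimodule maps $F'\to E'$ have ranges with dense span. Then $E'\oplus F'^\infty\cong F'^\infty$.*

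*Proof.* Scale the maps to contractions and list them as $t_1,t_2,\dots$, with each repeated infinitely often. Define an adjointable bimodule map
$$T:F'^\infty\to E'\oplus F'^\infty,\qquad T\big((\zeta_n)_n\big)=\Big(\sum_n2^{-n}t_n\zeta_n,\ (4^{-n}\zeta_n)_n\Big).$$
Placing $2^n\zeta$ in the $n$-th coordinate gives an image within $2^{-n}\|\zeta\|$ of $(t_n\zeta,0)$. So the closure of the range contains $E'\oplus0$, and hence is everything.

The range of $T^*$ contains all finitely supported sequences. Hence $|T|$ also has dense range, and $|T|\zeta\mapsto T\zeta$ extends to a unitary. This unitary intertwines the left actions, because $T$ and $|T|$ do. ∎

*Proof of (a)⇒(c).* Choose a total sequence of eigensections $\xi_i$. Let $F=\bigoplus_iC_0(U_{\xi_i})$, with left action through the maps $\rho_{\xi_i}$. Then $F$ has the untwisted model $\bigsqcup_iU_{\xi_i}$, and $F^\infty$ is modelled by countably many copies of it.

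The bimodule map $t_i:F\to E$, $(f_j)_j\mapsto\xi_if_i$, has adjoint $\eta\mapsto\langle\xi_i,\eta\rangle\in C_0(U_{\xi_i})$. The ranges of the $t_i$ have dense span in $E$, and those of the $t_i^*$ have dense span in $F$. Apply Lemma 4 to the pairs $(E^\infty,F)$ and $(F^\infty,E)$. This gives
$$F^\infty\cong E^\infty\oplus F^\infty\cong E^\infty.\qquad∎$$

## 7. Theorem C: dimension one

Assume (a) and $\dim X\le1$. We construct an atlas of eigensections.

A *frame at $x$* is a finite list of eigensections that are orthonormal in every fibre near $x$. It need not span the fibre. We use three observations.

**(F1)** If eigensections $\xi,\eta$ are not orthogonal at $x$, then $\rho_\xi=\rho_\eta$ near $x$. Indeed, they remain non-orthogonal nearby, and distinct eigenspaces are orthogonal.

**(F2)** Given a frame $(e_i)$ at $x$ and finitely many eigensections $\zeta_j$, the frame extends to one whose span at $x$ is $\operatorname{span}\{e_i(x),\zeta_j(x)\}$. Indeed, $\zeta-\sum e_i\langle e_i,\zeta\rangle$ is an eigensection whenever $\zeta$ is, because at each point only those $e_i$ in the eigenspace of $\zeta$ contribute. If it is nonzero at $x$, normalize it near $x$ and append it.

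**(F3)** If two sections are nonzero and pointwise parallel or orthogonal near $x$, then the same alternative holds throughout a neighbourhood of $x$. This follows from continuity of the angle between them.

A *system* $Q$ assigns to each $x\in X$ a possibly empty set $Q_x$ of mutually orthogonal lines in $E_x$, subject to one condition. Each line of $Q_x$ must be $\mathbb Ce(x)$ for an eigensection $e$ with $\mathbb Ce(y)\in Q_y$ for all $y$ near $x$. We then say that $e$ *follows $Q$ near $x$*. By (F3), any finitely many lines of $Q_x$ are spanned by a frame following $Q$ near $x$.

**Lemma 5.** *Let $\xi_1,\dots,\xi_n$ be pairwise compatible eigensections. Let $K_i\subseteq U_{\xi_i}$ be compact, $\eta\in E$ and $\varepsilon>0$. Call a system $Q$ good at $x$ if*

* *(G1) $\xi_i$ follows $Q$ near $x$ whenever $x\in K_i$;*
* *(G2) $\operatorname{dist}(\eta(x),\operatorname{span}Q_x)<\varepsilon$.*

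*Then some system is good at every point.*

*Proof.* The set where a system is good is open. For (G1), this holds because the $K_i$ are closed. For (G2), finitely many lines suffice, and the distance from $\eta$ to the span of a frame is continuous.

**Step 1: local existence.** Fix $x$. Among the $\xi_i$ with $x\in K_i$, choose one for each line $\mathbb C\xi_i(x)$ and normalize it near $x$. By (F3), this gives a frame $e_1,\dots,e_k$, which we call the *forced frame*.

Choose a neighbourhood $N_x$ that misses every $K_i$ not containing $x$, and on which each remaining $\xi_i$ is a nonzero multiple of one $e_j$. A system that contains the lines of the forced frame over an open subset of $N_x$ satisfies (G1) there.

By (a) and (F2), the forced frame extends to a frame whose span at $x$ is at distance less than $\varepsilon$ from $\eta(x)$. Its lines over a small open neighbourhood of $x$, with no lines elsewhere, form a system good at $x$.

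**Step 2: local interpolation.** Let $Q$ and $Q'$ be good at $x$. We construct an open set $W\ni x$ and sets of lines $R_{y,t}$, for $y\in W$ and $t\in\mathbb R$, with two properties:

* $R_{y,t}=Q_y$ for $t<0$, and $R_{y,t}=Q'_y$ for $t>1$;
* for every continuous real function $\tau$, the assignment $y\mapsto R_{y,\tau(y)}$, taken empty off $W$, is a system good on $W$.

Extend the forced frame to a frame $(e_i)_{i\in I}$ following $Q$, and to a frame $(e'_j)_{j\in J}$ following $Q'$. Choose both so that their spans at $x$ are at distance less than $\varepsilon$ from $\eta(x)$. By (F2), extend them further to frames $e_1,\dots,e_m$ and $e'_1,\dots,e'_m$ with the same span $M$ at $x$. Here $e_i=e'_i$ for $i\le k$.

The matrix $u_{ij}=(e_i(x),e'_j(x))$ is a unitary of the form $1_k\oplus u'$. Since $\det u'\neq0$, we can reorder $e'_{k+1},\dots,e'_m$, relabelling $J$ accordingly, so that every $u_{jj}\ne0$. By (F1), $\rho_{e'_j}=\rho_{e_j}$ near $x$, and $u_{ij}\neq0$ implies $\rho_{e_i}=\rho_{e_j}$ near $x$.

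So $u'$ is block diagonal for the partition of the indices by the germ of $\rho_{e_i}$ at $x$. Unitary groups are path connected. Hence there is a path $u(t)=1_k\oplus u'(t)$ of such block diagonal unitaries from $1$ to $u$. For $0\le t\le1$ put
$$v_j(y,t)=\sum_ie_i(y)u_{ij}(t)+t\Big(e'_j(y)-\sum_ie_i(y)u_{ij}\Big).$$

For $y$ near $x$, this vector lies in the eigenspace for $\rho_{e_j}(y)$. It equals $e_j(y)$ if $t=0$ or $j\le k$, and it equals $e'_j(y)$ if $t=1$. At $y=x$, the $v_j$ form an orthonormal basis of $M$ for every $t$.

By compactness of $[0,1]$, for all $y$ near $x$ and all $t$, the $v_j(y,t)$ are linearly independent and their span is at distance less than $\varepsilon$ from $\eta(y)$. Gram–Schmidt turns them into orthonormal eigenvectors $w_j(y,t)$. It changes nothing when $t=0$, $t=1$ or $j\le k$.

Choose $W\subseteq N_x$ on which all this holds. Shrink it so that, throughout $W$, the subframes indexed by $I$ and $J$ follow $Q$ and $Q'$ respectively, and their spans are at distance less than $\varepsilon$ from $\eta$. Define
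$$R_{y,t}=\begin{cases}Q_y,&t<0,\\ \{\mathbb Ce_i(y):i\in I\},&t=0,\\ \{\mathbb Cw_j(y,t):1\le j\le m\},&0<t<1,\\ \{\mathbb Ce'_j(y):j\in J\},&t=1,\\ Q'_y,&t>1.\end{cases}$$

Given $\tau$, let $\bar\tau$ be its truncation to $[0,1]$. The section $y\mapsto w_j(y,\bar\tau(y))$ is a combination of the $e_i$ and $e'_i$ with continuous coefficients. So it agrees locally with an eigensection. It follows $y\mapsto R_{y,\tau(y)}$ near points where $0<\tau<1$. It also does so near points where $\tau=0$ if $j\in I$, and near points where $\tau=1$ if $j\in J$.

Hence $y\mapsto R_{y,\tau(y)}$ is a system. It contains the forced frame and satisfies (G2) on $W$, so it is good on $W$.

**Step 3: gluing.** Let $Q$ and $Q'$ be good on compact sets $C$ and $C'$ respectively. We construct a system good on $C''=C\cup C'$.

Let $O\supseteq C$ and $O'\supseteq C'$ be the open sets where they are good. The compact sets $C\setminus O'$ and $C'\setminus O$ are disjoint. In a separable metrizable space of dimension at most one, any two disjoint closed sets are separated by a closed set of dimension at most zero [En, Chapter 1]. So
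$$X=X_0\sqcup\Lambda\sqcup X_1,\qquad C\setminus O'\subseteq X_0,\qquad C'\setminus O\subseteq X_1,$$
with $X_0,X_1$ open and $\dim\Lambda\le0$. It follows that
$$C''\cap X_0\subseteq O,\qquad C''\cap X_1\subseteq O',\qquad C''\cap\Lambda\subseteq O\cap O'.$$

The set $C''\cap\Lambda$ is compact and at most zero-dimensional. It therefore splits into finitely many disjoint compact pieces, each inside a neighbourhood from Step 2. Enlarge the pieces to pairwise disjoint open sets $W_1,\dots,W_l$ inside those neighbourhoods. Let $R^1,\dots,R^l$ be the corresponding interpolations.

The sets $C_i=(C''\cap X_i)\setminus\bigcup_\nu W_\nu$, for $i=0,1$, are compact and disjoint. Choose a continuous $\tau:X\to\mathbb R$ equal to $-1$ on $C_0$ and to $2$ on $C_1$. Now take

* $Q_y$ on $O\cap\{\tau<0\}$,
* $Q'_y$ on $O'\cap\{\tau>1\}$,
* $R^\nu_{y,\tau(y)}$ on $W_\nu$,

and no lines elsewhere. These prescriptions agree on overlaps, and their open domains cover $C''$. They define a system good on $C''$.

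By Step 1 and finitely many applications of Step 3, some system is good on the compact set $\bigcup_iK_i\cup\{|\eta|\ge\varepsilon\}$. Outside this set every system is good. ∎

**Lemma 6.** *Let $\xi_1,\dots,\xi_n$ be pairwise compatible eigensections, $\eta\in E$ and $\varepsilon,\delta>0$. There are pairwise compatible eigensections $\xi'_1,\dots,\xi'_{n'}$, with $n'\ge n$, such that*
$$\|\xi_i'-\xi_i\|\le\delta\quad(i\le n),\qquad\Big\|\eta-\sum_{i>n}\xi'_i\Big\|\le\varepsilon.$$

*Proof.* Take $Q$ from Lemma 5, with $K_i=\{|\xi_i|\ge\delta\}$. For $i\le n$, let $\xi'_i=\xi_i(1-\delta/|\xi_i|)$ on $K_i$, and let it be zero elsewhere.

Cover $\{|\eta|\ge\varepsilon\}$ by finitely many open sets, on each of which a frame $(e^\nu_j)_j$ follows $Q$ and has span at distance less than $\varepsilon$ from $\eta$. Choose functions $\chi_\nu\ge0$ compactly supported in these sets, with $\sum\chi_\nu\le1$ and with equality on $\{|\eta|\ge\varepsilon\}$. Let the new vectors be the $e^\nu_j\langle e^\nu_j,\eta\rangle\chi_\nu$. Their sum is within $\varepsilon$ of $\eta$ in every fibre.

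Every nonzero value of every $\xi_i'$ lies in a line of $Q$. So the $\xi_i'$ are eigensections, and they are pairwise compatible by Lemma 1. ∎

*Proof of (a)⇒(d).* Let $(\eta_\nu)_{\nu\ge1}$ list a countable dense subset of $E$, with each element repeated infinitely often. Start with the empty family. At stage $\nu$, with $n$ vectors present, apply Lemma 6 with
$$\eta=\eta_\nu,\qquad\varepsilon=2^{-\nu},\qquad\delta=2^{-\nu}/(n+1).$$
The total change to the existing vectors at stage $\nu$ is at most $2^{-\nu}$, so every vector converges. The limits of the vectors added at stage $\nu$ have sum within $2^{1-\nu}$ of $\eta_\nu$.

Being an eigensection and being compatible are closed conditions. So the limits form a countable atlas of eigensections. It is invariant, because $\varphi(f)\xi$ is pointwise parallel to $\xi$. Theorem A(1) now gives a model $(Z,L,\iota)$.

The locally compact Hausdorff space $Z$ is a countable union of open sets homeomorphic to open subsets of $X$. So it is separable metrizable, and $\dim Z\le1$ by the countable sum theorem. Hence $\check H^2(Z;\mathbb Z)=0$, and $L$ is trivial. ∎

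## 8. Sharpness

**Failure in dimension two.** Suppose that $X$ contains a copy $\Delta$ of the closed unit disc in $\mathbb C$. By Tietze's theorem there is a retraction $\psi:X\to\Delta$. We use the classical square-root obstruction to diagonalization (compare [GP]), flattened near the origin. Put
$$T(w)=\max(0,2|w|-1)\begin{pmatrix}0&1\\ w/|w|&0\end{pmatrix},\qquad T(0)=0.$$
This is a continuous family of normal matrices with spectra in $\Delta$. Let $E=C_0(X,\mathbb C^2)$, with $\varphi(f)=(f|_\Delta)(T\circ\psi)$ for $f\in C_0(X)$.

Near any $w\ne0$, a local branch $\mu$ of $\sqrt{w/|w|}$ gives continuous eigenvectors $(1,\pm\mu)$. Near $0$, every nonzero vector is an eigenvector. So (a) holds.

Suppose that $E$ had a model. Then $Z$ would be Hausdorff, and $s$ would be a local homeomorphism with two points in each fibre, by (2). So $s$ would be a double cover, necessarily trivial over $\Delta$. Restricting $r$ to one sheet would give a continuous eigenvalue $\lambda$ of $T$. Then $\lambda(w)^2=w$ on the unit circle, which is impossible. This completes the proof of Theorem C. ∎

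**Condition (a) is not automatic in dimension one.** Let $X=Y=[0,1]$ and $E=C(X,\mathbb C^2)$. For $t>0$, let $q_t$ be the projection onto the line through $(\cos\frac1t,\sin\frac1t)$. Let $\varphi$ be the functional calculus of $t\mapsto tq_t$, extended by zero at $0$. The eigenlines rotate indefinitely as $t\to0$, so every eigensection vanishes at $0$. By Theorem C, this correspondence is not even a summand of one that has a model.

## References

[ABC+] B. Armstrong, J. H. Brown, L. O. Clark, K. Courtney, Y.-F. Lin, K. McCormick, J. Ramagge, *The local bisection hypothesis for twisted groupoid C\*-algebras*, Semigroup Forum 107 (2023), 609–623.

[AKM] C. Antunes, J. Ko, R. Meyer, *The bicategory of groupoid correspondences*, arXiv:2111.10869.

[BCLM] T. Bice, L. O. Clark, Y.-F. Lin, K. McCormick, *Cartan semigroups and twisted groupoid C\*-algebras*, J. Funct. Anal. (2025).

[BE] A. Buss, R. Exel, *Fell bundles over inverse semigroups and twisted étale groupoids*, arXiv:0903.3388.

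[CRST] T. M. Carlsen, E. Ruiz, A. Sims, M. Tomforde, *Reconstruction of groupoids and C\*-rigidity of dynamical systems*, arXiv:1711.01052.

[DR] K. R. Davidson, J. Roydor, *Isomorphisms of tensor algebras of topological graphs*, arXiv:1004.0623.

[En] R. Engelking, *Dimension Theory*, North-Holland, 1978.

[FNS] R. Frausino, A. C. S. Ng, A. Sims, *Reconstruction of topological graphs and their Hilbert bimodules*, arXiv:2212.09195.

[GP] K. Grove, G. K. Pedersen, *Diagonalizing matrices over C(X)*, J. Funct. Anal. 59 (1984), 65–89.

[Ka] T. Katsura, *A class of C\*-algebras generalizing both graph algebras and homeomorphism C\*-algebras I*, Trans. Amer. Math. Soc. 356 (2004), 4287–4322.

[Ke] A. Kettner, *Twisted topological correspondences and Cartan subalgebras*, arXiv:2510.06964.

[KPQ1] S. Kaliszewski, N. Patani, J. Quigg, *Characterizing graph C\*-correspondences*, arXiv:0906.3311.

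[KPQ2] S. Kaliszewski, N. Patani, J. Quigg, *Obstructions to a general characterization of graph correspondences*, arXiv:1010.3185.

[Ku] A. Kumjian, *On C\*-diagonals*, Canad. J. Math. 38 (1986), 969–1008.

[Li] X. Li, *Every classifiable simple C\*-algebra has a Cartan subalgebra*, Invent. Math. 219 (2020), 653–699.

[LR] X. Li, J. Renault, *Cartan subalgebras in C\*-algebras. Existence and uniqueness*, Trans. Amer. Math. Soc. 372 (2019), 1985–2010.

[MP] J. A. Mingo, W. J. Phillips, *Equivariant triviality theorems for Hilbert C\*-modules*, Proc. Amer. Math. Soc. 91 (1984), 225–230.

[Ra] A. I. Raad, *A generalization of Renault's theorem for Cartan subalgebras*, Proc. Amer. Math. Soc. 150 (2022), 4801–4809.

[Re] J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008), 29–63.

[Ta] J. Taylor, *Functoriality for groupoid and Fell bundle C\*-algebras*, arXiv:2310.03126.
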